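\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{\bf Sharp radial symmetry and Liouville-type theorems for Hardy--H\'enon type equations with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions of
$$
(-\Delta)^\sigma u=K(|x|)u^p\qquad\text{in }\R^n\setminus\{0\},
$$
where $n\ge2$, $0<\sigma<n/2$, $p>1$, and $K\ge0$ is an arbitrary locally bounded function on $(0,\infty)$. We prove that all solutions in the natural Riesz potential class are radially symmetric, for every such $K$, if and only if
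$$
p\le \frac{n+2\sigma-2}{n-2\sigma}.
$$
No monotonicity, continuity or growth condition is imposed on $K$, and no decay or finite energy condition on $u$. The result appears to be new already for the Laplacian, where it covers every nonnegative solution and the threshold is $n/(n-2)$. In the same range we obtain asymptotic radial symmetry at isolated singularities, with a power rate independent of $K$. We also find the sharp threshold for weights invariant under the rotations of a subspace, and prove a Liouville-type theorem with the optimal exponent for weights invariant under the translations of a subspace.
\end{abstract}

\section{Introduction and main results}

Semilinear equations with radial coefficients occur in the stellar models of Matukuma and H\'enon, in weighted Sobolev inequalities, and in curvature prescription problems. Their analysis usually begins by showing that positive solutions are radial. This paper concerns that step for
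\begin{equation}\label{eq}
(-\Delta)^\sigma u=K(x)u^p\qquad\text{in }\R^n\setminus\{0\},
\end{equation}
where $n\ge2$, $0<\sigma<n/2$, and $K$ is a nonnegative radial function.

When $\sigma=1$, the method of moving planes of Gidas, Ni and Nirenberg \cite{GNN} gives radial symmetry if $K$ is nonincreasing and $u$ is suitably controlled at infinity; see \cite{AB,YiLi,LN} for later developments. Conditions at infinity can be dropped for special weights. Caffarelli, Gidas and Spruck \cite{CGS} did so for $K\equiv1$ by the Kelvin transform, and Bidaut-V\'eron and V\'eron \cite{BV} studied power weights by Bochner identities. For real orders, Chen--Li--Ou \cite{CLO} and Li \cite{Li} treated $K\equiv1$ through the associated integral equation. Yang \cite{Y} established an integral representation for $K=|x|^{-\alpha}$ and deduced radial symmetry when
\begin{equation}\label{Yrange}
0\le\alpha<2\sigma,\qquad \frac{n-\alpha}{n-2\sigma}\le p\le\frac{n+2\sigma-\alpha}{n-2\sigma},
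\end{equation}
apart from the translated bubbles of the conformal case. The singular solutions of the conformal case have recently been classified for every order \cite{ADK}.

Reflection arguments compare the values of $K$ at two different radii, so they need some monotonicity of $K$. Symmetry can indeed fail without monotonicity, as it does for the H\'enon problem in a ball \cite{SSW}. We show that for \eqref{eq} there is nevertheless an exact range of exponents in which \emph{no} hypothesis on the profile of $K$ is needed.

Let $\cL_s$ be the space of functions with $\int_{\R^n}|u|(1+|x|)^{-n-2s}dx<\infty$. Let $\Sigma$ be empty or a proper linear subspace of $\R^n$. We call $u\ge0$ an \emph{admissible solution} of $(-\Delta)^\sigma u=f$ in $\R^n\setminus\Sigma$ if $u\in\cL_{\min\{\sigma,1\}}\cap C(\R^n\setminus\Sigma)$ and the distribution $(-\Delta)^\sigma u$ is a nonnegative measure on $\R^n$ that equals $f\,dx$ outside $\Sigma$. For $1\le k\le n-1$ put
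$$
p_k:=\frac{2k}{n-2\sigma}-1,\qquad\text{so that}\qquad p_{n-1}=\frac{n+2\sigma-2}{n-2\sigma}.
$$
We have $p_k>1$ exactly when $k>n-2\sigma$. In that case $p_k+1$ is the critical exponent for traces of $\dot H^\sigma(\R^n)$ on $k$-dimensional submanifolds. Our main result is the following.

\begin{theorem}\label{T1}
Let $n\ge2$, $0<\sigma<n/2$ and $p>1$.
\begin{itemize}
\item[$(1)$] If $p\le p_{n-1}$, then for every nonnegative radial $K\in L^\infty_{loc}(\R^n\setminus\{0\})$, every admissible solution of \eqref{eq} is radially symmetric about the origin.
\item[$(2)$] If $p>p_{n-1}$, then for some nonnegative radial $K\in C_c^\infty(\R^n\setminus\{0\})$ the equation has a bounded positive solution $u\in C^\infty(\R^n)$ in the whole space that is not radial. If also $p<\frac{n+2\sigma}{n-2\sigma}$, there is such an example with $u\in\dot H^\sigma(\R^n)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{R1}
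Some comments on the hypotheses are in order.
\begin{itemize}
\item[$(1)$] For $\sigma=1$, every nonnegative continuous distributional solution of \eqref{eq} is admissible. Indeed, it is superharmonic in $\R^n$ by \cite{BL}, so its spherical means are nonincreasing. Thus all nonnegative solutions of $-\Delta u=K(|x|)u^p$ in $\R^n\setminus\{0\}$ are radial when $1<p\le n/(n-2)$. For $\sigma<1$, admissibility of solutions in $\cL_\sigma$ follows from \cite{LWX}.
\item[$(2)$] For $\sigma>1$, neither requirement in the definition can be omitted. When $K\equiv0$, the function $1+x_1^2$ and its Kelvin transform are positive nonradial solutions in $\cL_\sigma$.
\item[$(3)$] For $K=|x|^{-\alpha}$ with $\alpha<2\sigma$ and $p\ge\frac{n-\alpha}{n-2\sigma}$, nonnegative solutions in $\cL_\sigma\cap C(\R^n\setminus\{0\})$ are Riesz potentials by \cite[Theorem 1.1]{Y}, which is all that our proof uses. Theorem \ref{T1} therefore goes beyond \eqref{Yrange} when $\alpha>2$, and it also allows $\alpha<0$.
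\item[$(4)$] The endpoint is delicate. At $p=p_{n-1}$ symmetry fails if $K$ is replaced by the surface measure of a sphere, as identity \eqref{bubble} below shows.
\end{itemize}
\end{remark}

The threshold depends only on the dimension of the orbits of the symmetry group. Write $x=(x',x'')\in\R^{k+1}\times\R^{n-k-1}$, let $\Sigma=\{x'=0\}$, and call a function \emph{invariant} if it depends only on $(|x'|,x'')$. Theorem \ref{T1} is the case $k=n-1$ of the next result.

\begin{theorem}\label{T2}
Let $0<\sigma<n/2$, $1\le k\le n-1$ and $p>1$. Both parts of Theorem \ref{T1} hold with $\{0\}$, ``radial'' and $p_{n-1}$ replaced by $\Sigma$, ``invariant'' and $p_k$.
\end{theorem}

The proof rests on a local estimate whose constants do not involve $K$. As a first application, we obtain asymptotic symmetry at an isolated singularity. Let $\bar u(r)$ be the mean of $u$ over $\partial B_r$.

\begin{theorem}\label{T3}
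Let $1/2<\sigma<n/2$. There is $\beta=\beta(n,\sigma)>0$ with the following property. Let $1<p\le p_{n-1}$, and let $K\in L^\infty_{loc}(B_1\setminus\{0\})$ be nonnegative and radial. Suppose that $u\in\cL_\sigma$ is positive and continuous in $B_1\setminus\{0\}$, that $\liminf_{x\to0}u>0$ and $Ku^p\in L^1_{loc}(B_1)$, and that $(-\Delta)^\sigma u=Ku^p+b\delta_0$ in $B_1$ for some $b\ge0$. Then
$$
u(x)=\bar u(|x|)\big(1+O(|x|^\beta)\big)\qquad\text{as }x\to0.
$$
\end{theorem}

For $\sigma=1$ this applies, after a cutoff, to every positive solution in a punctured ball, by \cite{BL}. Asymptotic symmetry for $K\equiv1$ was proved in \cite{CGS,CJSX,JX}, and for power weights in \cite{HLY,CLi,YmLi}. These works exploit the form of the weight, and in many cases they reach larger exponents than Theorem \ref{T3}.

Below the endpoint, the symmetry is stable under nonradial changes of $K$. It also extends to systems that need not be variational or cooperative.

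\begin{theorem}\label{T4}
$(1)$ Let $1/2<\sigma<n/2$ and $1<p<p_{n-1}$. Suppose that $0\le K\in L^\infty_{loc}(\R^n\setminus\{0\})$ satisfies $K(x)\le e^{\Lambda|x-y|/|x|}K(y)$ whenever $|x|=|y|$, for some $\Lambda\ge0$. Then every admissible solution of \eqref{eq} satisfies
$$
\max_{\partial B_r}u\le\exp\Big(\frac{2\Lambda}{p_{n-1}-p}\Big)\min_{\partial B_r}u\qquad\text{for all }r>0.
$$

$(2)$ For $1\le i\le N$, let $1/2<\sigma_i<n/2$ and let $u_i$ be a positive admissible solution of
$$
(-\Delta)^{\sigma_i}u_i=f_i(|x|,u_1,\dots,u_N)\qquad\text{in }\R^n\setminus\{0\}.
$$
Suppose that each $f_i(r,t)\ge0$ is Borel and locally bounded on $(0,\infty)^{N+1}$, is $C^1$ in $t$, and satisfies $|t_j\partial_{t_j}f_i|\le p_{ij}f_i$, where $p_{ij}\ge0$ and $\sum_jp_{ij}(n-2\sigma_j)<n+2\sigma_i-2$. Then every $u_i$ is radial.
\end{theorem}

When the orbits are parallel planes, the same method gives a Liouville-type theorem. For $k=n$ the formula for $p_k$ would give the Sobolev exponent, so this is a counterpart of the Gidas--Spruck theorem \cite{GS} for weights that are arbitrary in the transverse variables.

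\begin{theorem}\label{T5}
Let $0<\sigma<n/2$ and $n-2\sigma<k\le n-1$. Let $0\le K\in L^\infty_{loc}(\R^n)$ be independent of $x_1,\dots,x_k$ and not a.e.\ zero.
\begin{itemize}
\item[$(1)$] If $1<p<p_k$, the only admissible solution of $(-\Delta)^\sigma u=Ku^p$ in $\R^n$ is $u\equiv0$.
\item[$(2)$] If $p_k<p<\frac{n+2\sigma}{n-2\sigma}$ and $K\in C_c^\infty(\R^{n-k})$, there is a smooth positive admissible solution.
\end{itemize}
\end{theorem}

We do not decide the case $p=p_k$ of Theorem \ref{T5}.

Our method is to apply inversions to each orbit separately, so that values of $K$ on different orbits are never compared by reflection. We measure the oscillation of $u$ on an orbit by a two-point quantity modelled on the conformal factors of the sphere. The Riesz interaction between two orbits does not increase this quantity, and the power $u^p$ multiplies it by at most $p/p_k$. At the endpoint we use a strict gain in the interaction between distinct orbits.

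Several ingredients are borrowed. The kernel comparison in Lemma \ref{L2} is that of the method of moving spheres of Li--Zhu \cite{LZ} and Li \cite{Li}; see \cite{FKT,JLX} for its use on the sphere. Identity \eqref{bubble} is the conformal invariance used by Lieb \cite{Lieb}. Propagating a modulus of continuity is an idea familiar from Andrews--Clutterbuck \cite{AC}, and Lemma \ref{L4} is a doubling argument as in \cite{PQS}. Trace inequalities were linked to weights concentrating on a sphere by Gazzini--Serra \cite{GaS}, in their study of ground states of the H\'enon equation with Neumann conditions.

Section \ref{S2} gives the integral representation, and Section \ref{S3} the estimates on a single orbit. The symmetry results are proved in Section \ref{S4} and the Liouville-type theorem in Section \ref{S5}. Section \ref{S6} contains the existence results. Throughout,
$$
d=\frac{n-2\sigma}2,\qquad d'=k-d,\qquad\text{so that}\qquad p_k=\frac{d'}{d}.
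$$
We write $\cI_\sigma\nu=C_{n,\sigma}|\cdot|^{-2d}*\nu$ for the Riesz potential that inverts $(-\Delta)^\sigma$.

\section{An integral representation}\label{S2}

The representation in \cite{Y} uses the lower bound supplied by a power weight. For a general weight we use admissibility instead.

\begin{proposition}\label{P1}
Let $0<\sigma<n/2$ and $0\le u\in\cL_{\min\{\sigma,1\}}$. If $\nu=(-\Delta)^\sigma u$ is a nonnegative measure, then $u=a+\cI_\sigma\nu$ a.e.\ for some constant $a\ge0$.
\end{proposition}

\begin{proof}
For $\sigma\le1$ this is the Riesz decomposition of nonnegative superharmonic functions of order $2\sigma$; see \cite[Chapter I]{La}. Let $\sigma>1$, and let $G_t$ be the heat kernel. The expression $\sup(1+|x|)^{n+2\sigma}|(-\Delta)^\sigma\varphi|$ is a continuous seminorm on the Schwartz class. Testing with increasing cutoffs of $G_t$ therefore gives $G_t*\nu=((-\Delta)^\sigma G_t)*u$. By the Fourier transform and scaling,
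$$
-\Delta G_t=\frac1{\Gamma(\sigma-1)}\int_0^\infty s^{\sigma-2}(-\Delta)^\sigma G_{t+s}\,ds,
\qquad |(-\Delta)^\sigma G_t(x)|\le \frac{C}{(t+|x|^2)^{n/2+\sigma}}.
$$
The integral of the absolute value is at most $C(t+|x|^2)^{-n/2-1}$. Since $u\in\cL_1$, Fubini's theorem yields
$$
-\Delta(G_t*u)=\frac1{\Gamma(\sigma-1)}\int_0^\infty s^{\sigma-2}G_{t+s}*\nu\,ds=G_t*\cI_{\sigma-1}\nu,
$$
and all terms are finite. Letting $t\to0$ gives $-\Delta u=\cI_{\sigma-1}\nu\ge0$. By the case $\sigma=1$, we have $u=a+\cI_1\cI_{\sigma-1}\nu=a+\cI_\sigma\nu$.
\end{proof}

In particular, an admissible solution is either zero or positive. If $2\sigma>1$, it is $C^1$ wherever $\nu$ has a locally bounded density. Note that $2d<k\le n-1$ implies $2\sigma>1$.

We now split the potential along orbits. Write $x=(r\omega,x'')$ with $\omega\in\Sp^k$. Regard $z=(r,x'')$ as a point of the hyperbolic space $\mathbb H=\{r>0\}$ with metric $|dz|^2/r^2$, distance $\rho$ and open balls $\cB(z,R)$. When $k=n-1$, this is simply $(0,\infty)$ with $\rho(r,s)=|\log(r/s)|$. For $y=(s\eta,y'')$ and $\zeta=(s,y'')$,
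\begin{equation}\label{dist}
|x-y|^2=2rs\big(\cosh\rho(z,\zeta)-\omega\cdot\eta\big).
\end{equation}
Accordingly, for $\delta\ge0$ define
$$
\cR_\delta g(\omega)=\int_{\Sp^k}\frac{g(\eta)}{(\cosh\delta-\omega\cdot\eta)^{d}}\,d\eta .
$$
Let $K$ be invariant, let $u$ be an admissible solution in $\R^n\setminus\Sigma$, and let $\Omega$ be a ball in $\mathbb H$. Then
\begin{equation}\label{local}
u(z,\cdot)=h(z,\cdot)+r^{-d}\int_\Omega\cR_{\rho(z,\zeta)}\big[u(\zeta,\cdot)^p\big]\,d\mu(\zeta)\qquad\text{for }z\in\Omega.
\end{equation}
Here $d\mu=2^{-d}C_{n,\sigma}s^{k-d}K(\zeta)\,d\zeta$, and $h$ is the sum of a nonnegative constant and the potential of a nonnegative measure carried by the complement of $\Omega\times\Sp^k$.

\section{Two-point estimates on an orbit}\label{S3}

In this section $k>2d$. For $a>0$ let
$$
E_a(s)=\big(s+\sqrt{1+s^2}\big)^{2a}=e^{2a\arsinh s}.
$$
For $g:\Sp^k\to[0,\infty)$, let $[g]_a$ be the least $L\ge0$ such that
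\begin{equation}\label{def}
g(\omega)\le E_a\big(L|\omega-\eta|/2\big)\,g(\eta)\qquad\text{for all }\omega,\eta\in\Sp^k,
\end{equation}
with $[g]_a=\infty$ if there is none. Thus $[g]_a=0$ exactly when $g$ is constant. Since \eqref{def} is linear in $g$, \emph{the bound $[g]_a\le L$ is preserved by positive multiples, sums and integrals.} We use this without further mention. If $g=w^{-a}>0$, then \eqref{def} is equivalent to
\begin{equation}\label{defw}
|w(\omega)-w(\eta)|\le L|\omega-\eta|\sqrt{w(\omega)w(\eta)}.
\end{equation}

\begin{lemma}\label{L1}
\begin{itemize}
\item[$(1)$] If $\log g$ is $\Lambda$-Lipschitz for the chordal distance, then $[g]_a\le\sinh(\Lambda/a)$. Conversely, if $g>0$, then $\log g$ is $a[g]_a$-Lipschitz.
\item[$(2)$] Suppose that $|\log g(\omega)-\log g(\eta)|\le\sum_jq_j|\log g_j(\omega)-\log g_j(\eta)|$ for all $\omega,\eta$, where $q_j\ge0$ and $\sum_jq_ja_j\le a$. Then $[g]_a\le a^{-1}\sum_jq_ja_j[g_j]_{a_j}$.
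\item[$(3)$] For $e\in\Sp^k$ and $\delta>0$, the function $g(\omega)=(\cosh\delta-\omega\cdot e)^{-a}$ satisfies $[g]_a\le1/\sinh\delta$.
\item[$(4)$] Let $g=g_1+g_2$ with $g_1,g_2\ge0$. If $[g_1]_a\le L$, $[g_2]_a\le L/2$ and $g_2\ge\theta g$ for some $\theta\in(0,1]$, then $[g]_a\le(1-2^{-2a-2}\theta)L$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (1) and (2) hold because $\arsinh$ is concave on $[0,\infty)$, vanishes at $0$ and has slope $1$ there.

For (3), let $\omega,\eta$ make angles $2s,2t$ with $e$, and let $w(\omega)=\cosh\delta-\omega\cdot e$. Then
$$
|w(\omega)-w(\eta)|=2|\sin(s-t)|\sin(s+t)\le|\omega-\eta|\sin(s+t).
$$
Since $w(\omega)=(\cosh\delta-1)\cos^2s+(\cosh\delta+1)\sin^2s$, the Cauchy--Schwarz inequality gives $\sqrt{w(\omega)w(\eta)}\ge\sinh\delta\,\sin(s+t)$. Now use \eqref{defw}.

For (4), put $s=L|\omega-\eta|/2$. Then
$$
g(\omega)\le E_a(s)g_1(\eta)+E_a(s/2)g_2(\eta)\le\big\{E_a(s)-\theta\big(E_a(s)-E_a(s/2)\big)\big\}g(\eta).
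$$
The derivative $E_a'(t)=2aE_a(t)/\sqrt{1+t^2}$ varies by a factor of at most $2^{2a+1}$ on $[s/2,s]$. Hence the expression in braces is at most $E_a((1-2^{-2a-2}\theta)s)$.
\end{proof}

\begin{lemma}\label{L2}
If $[g]_{d'}<\infty$, then $[\cR_0g]_d\le[g]_{d'}$.
\end{lemma}

\begin{proof}
Fix $L>[g]_{d'}$ and distinct $\omega,\bar\omega\in\Sp^k$, and put $\lambda=1/L$. On the ray from $\bar\omega$ through $\omega$, choose $P$ with $|P|^2=1+\lambda^2$. Set
$$
\eta^*=P+\frac{\lambda^2(\eta-P)}{|\eta-P|^2},\qquad j(\eta)=\frac\lambda{|\eta-P|}.
$$
This inversion preserves $\Sp^k$, has Jacobian $j^{2k}$ there, and sends $\omega$ to $\bar\omega$. It exchanges the cap $Q=\{\eta\in\Sp^k:j(\eta)>1\}$, which contains $\omega$, with the complementary open cap. For $\eta\in Q$ we have $|\eta-\eta^*|=\lambda(j(\eta)-1/j(\eta))$, and so
\begin{equation}\label{Ej}
E_a\big(L|\eta-\eta^*|/2\big)=j(\eta)^{2a}.
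\end{equation}
Consequently $g\le g^*$ on $Q$, where $g^*(\eta)=j(\eta)^{2d'}g(\eta^*)$.

We have $|\omega^*-\eta^*|=j(\omega)j(\eta)|\omega-\eta|$. The quantity $V=|\omega^*-\eta|/j(\omega)=|\omega-\eta^*|/j(\eta)$ satisfies, for $\eta\in Q$,
$$
V^2=|\omega-\eta|^2+\lambda^{-2}(\lambda^2-|\omega-P|^2)(\lambda^2-|\eta-P|^2)\ge|\omega-\eta|^2.
$$
Let $U=2^{-d}\cR_0g=\int|\cdot-\eta|^{-2d}g(\eta)\,d\eta$. Changing variables on $\Sp^k\setminus Q$ and using $d+d'=k$, we find
\begin{align*}
U(\omega)&=\int_Q\big(|\omega-\eta|^{-2d}g+V^{-2d}g^*\big)\,d\eta\\
&\le\int_Q\big(V^{-2d}g+|\omega-\eta|^{-2d}g^*\big)\,d\eta=j(\omega)^{2d}U(\bar\omega).
\end{align*}
By \eqref{Ej}, this says that $[U]_d\le L$.
\end{proof}

The next proposition describes the interaction between two different orbits.

\begin{proposition}\label{P2}
There is $C_1=C_1(k,d)\ge2$ such that the following holds whenever $[g]_{d'}\le L<\infty$.
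\begin{itemize}
\item[$(1)$] $[\cR_\delta g]_d\le L$ for all $\delta\ge0$.
\item[$(2)$] If $0<\delta\le\tau$ and $\gamma=(\sinh\delta/\sinh\tau)^{k-2d}$, then $\cR_\delta g-\gamma\cR_\tau g\ge0$ and $[\cR_\delta g-\gamma\cR_\tau g]_d\le L$.
\item[$(3)$] $[\cR_\delta g]_d\le\dfrac{C_1L}{(1+L)\sinh\delta}$ for all $\delta>0$.
\end{itemize}
\end{proposition}

\begin{proof}
For continuous $\kappa\ge0$ on $[-1,1]$, let $T_\kappa g(\omega)=\int\kappa(\omega\cdot\eta)g(\eta)\,d\eta$. Given $\omega,\bar\omega$, take a rotation $O$ in a plane containing both, with $O\omega=\bar\omega$ and with the orthogonal complement fixed. Then $|O\eta-\eta|\le|\omega-\bar\omega|$ for all $\eta\in\Sp^k$, and $T_\kappa g(\bar\omega)=\int\kappa(\omega\cdot\eta)g(O\eta)\,d\eta$. Hence
\begin{equation}\label{zonal}
[T_\kappa g]_{d'}\le[g]_{d'}.
\end{equation}

Fix $\eta\in\Sp^k$ and $\delta>0$. For the inversion that preserves $\Sp^k$ and has centre $e^\delta\eta$, the factor $j^2$ equals $J(\omega)=\sinh\delta/(\cosh\delta-\omega\cdot\eta)$. Making this change of variables in the constant $\cR_01$ gives
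\begin{equation}\label{bubble}
\cR_0(J^{d'})=(\cR_01)\,J^d.
\end{equation}
With $\kappa_\delta(t)=(\cosh\delta-t)^{-d'}$, it follows that
$$
\cR_\delta=(\cR_01)^{-1}(\sinh\delta)^{k-2d}\,\cR_0T_{\kappa_\delta}.
$$
Since $\kappa_\delta\ge\kappa_\tau$, parts (1) and (2) follow from \eqref{zonal} and Lemma \ref{L2}.

By Lemma \ref{L1}(3), we always have $[\cR_\delta g]_d\le1/\sinh\delta$. Together with (1), this proves (3) unless $L\le1\le\sinh\delta$. In that case $g\le(1+CL)\min g$, and Lemma \ref{L1}(1),(3) give
$$
|\nabla\cR_\delta g|=|\nabla\cR_\delta(g-\min g)|\le\frac d{\sinh\delta}\cR_\delta(g-\min g)\le\frac{CL}{\sinh\delta}\cR_\delta g.
$$
Another use of Lemma \ref{L1}(1) finishes the proof.
\end{proof}

\section{Radial symmetry of solutions}\label{S4}

We begin below the endpoint, where the argument is short.

\begin{lemma}\label{L4}
Let $N\ge0$ be a locally bounded function on a complete metric space. Suppose that for some $C>0$ and $0<\theta<1$,
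$$
N(z)\le\max\Big\{\frac C\delta,\ \theta\sup_{\operatorname{dist}(\zeta,z)<\delta}N(\zeta)\Big\}\qquad\text{for all }z\text{ and all }\delta>0.
$$
Then $N\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $N(z_0)>0$. Taking $\delta=2C/N(z_i)$, we find successively points $z_{i+1}$ within distance $2C/N(z_i)$ of $z_i$ with $N(z_{i+1})\ge\theta^{-1/2}N(z_i)$. These points converge and $N(z_i)\to\infty$, contradicting local boundedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Here $k=n-1$. In (1) we may assume $u>0$. Then $M(r)=[u(r\,\cdot)]_d$ is locally bounded, because $u\in C^1(\R^n\setminus\{0\})$. Put $\theta=p/p_k$, $a=d'-pd$ and $M_0=\sinh(\Lambda/a)$. By Lemma \ref{L1}(1),(2),
$$
[(Ku^p)(s\,\cdot)]_{d'}\le\theta M(s)+(1-\theta)M_0 .
$$
Use Proposition \ref{P1} and \eqref{dist}. We apply Proposition \ref{P2}(1) to the orbits with $\rho(r,s)<\delta$ and Lemma \ref{L1}(3) to the others. The constant and any mass at the origin contribute radial functions. Thus
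\begin{equation}\label{contr}
M(r)\le\max\Big\{\frac1\delta,\ \theta\sup_{\cB(r,\delta)}M+(1-\theta)M_0\Big\}.
\end{equation}
Lemma \ref{L4}, applied to $(M-M_0)_+$, gives $M\le M_0$. Hence $\max_{\partial B_r}u\le E_d(M_0)\min_{\partial B_r}u$, and $E_d(M_0)=e^{2\Lambda/(p_k-p)}$.

In (2), let $d_i=(n-2\sigma_i)/2$ and $M(r)=\max_i[u_i(r\,\cdot)]_{d_i}$. Choose $\theta\in(0,1)$ with $\sum_jp_{ij}d_j\le\theta(k-d_i)$ for all $i$. For each $s$, the function $f_i(s,\cdot)$ is positive or identically zero, and Lemma \ref{L1}(2) gives $[f_i(s,u(s\,\cdot))]_{k-d_i}\le\theta M(s)$. So \eqref{contr} holds with $M_0=0$, and $M\equiv0$.
\end{proof}

We now turn to the local estimate, which includes the endpoint. For $\Omega=\cB(z_*,R)$, write $D(z)=R-\rho(z,z_*)$. We require of a nonnegative $h\in C^1(\Omega\times\Sp^k)$ that
\begin{equation}\label{H}
[h(z,\cdot)]_d\le\frac1{\sinh D(z)},\qquad r|\nabla_xh|\le n\Big(1+\frac1{D(z)}\Big)h\qquad\text{for }z\in\Omega.
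\end{equation}
These conditions are preserved by sums and integrals, and they hold for constants. They also hold for $h(x)=|x-y|^{-2d}$ with $y\notin\Omega\times\Sp^k$, by Lemma \ref{L1}(3) and the inequality $|x-y|\ge r(1-e^{-D(z)})$. So the function $h$ in \eqref{local} satisfies \eqref{H}.

\begin{proposition}\label{P3}
Let $2d<k\le n-1$. There is $\beta=\beta(n,k,\sigma)>0$ with the following property. Let $0<p\le p_k$, let $\mu$ be a finite nonnegative measure without atoms on $\Omega$, and let $h$ satisfy \eqref{H}. Suppose that $u>0$ satisfies \eqref{local} and that $M(z)=[u(z,\cdot)]_d$ is bounded on $\Omega$. Then
$$
M(z)\le\frac1{\sinh(\beta D(z))}\qquad\text{for all }z\in\Omega.
$$
\end{proposition}

\begin{proof}
Let $A=16C_1$ and $0<\beta\le1/(20A)$. We fix $\beta$ in Step 3. The constants $c,C,c_1$, and those implicit in $\asymp$, depend only on $n,k,\sigma$.

Suppose that $S=\sup_\Omega M\sinh(\beta D)>1$, and put $\Phi=S/\sinh(\beta D)$, so that $M\le\Phi$. Choose $z_0$ with $M(z_0)\ge e^{-\beta}\Phi(z_0)$, and set
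$$
L=\Phi(z_0),\qquad L_1=e^{9A\beta}L\le2L,\qquad\ell=\frac1{1+L},\qquad\tau=A\ell .
$$
Write $f_\zeta=u(\zeta,\cdot)^p$. By Lemma \ref{L1}(2), $[f_\zeta]_{d'}\le M(\zeta)$.

\emph{Step 1. A decomposition of $u$ near $z_0$.} Since $S>1$, we have $\beta D(z_0)\ge\arsinh(1/L)\ge\ell$. Thus $\cB(z_0,3\tau)\subset\Omega$, and on this ball $D\ge\ell/(2\beta)$ and $\beta\coth(\beta D)\le3\beta/\ell$. Therefore
\begin{equation}\label{M1}
M\le\Phi\le L_1\qquad\text{on }\cB(z_0,3\tau).
\end{equation}
The logarithm of $\Phi/(1+\Phi)=S/(S+\sinh\beta D)$ is $\beta$-Lipschitz on $\Omega$, so
$$
\frac{M(\zeta)}{1+M(\zeta)}\le L\ell\,e^{\beta\rho(\zeta,z_0)}\qquad\text{for all }\zeta\in\Omega.
$$
Let $\rho(z,z_0)\le\ell$, $\zeta\in\Omega$ and $\delta=\max\{\rho(z,\zeta),\tau\}$. Proposition \ref{P2}(3) and $\sinh\delta\ge\frac\delta2e^{\delta/2}$ give
\begin{equation}\label{far}
[\cR_\delta f_\zeta]_d\le\frac{C_1L\ell\,e^{\beta(\delta+1)}}{\sinh\delta}\le\frac{4C_1L\ell}\tau=\frac L4.
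\end{equation}
Also $[h(z,\cdot)]_d\le1/\sinh D(z)\le\beta\Phi(z)\le L/4$.

Abbreviate $\rho=\rho(z,\zeta)$, and let $\gamma(\rho)=(\sinh\rho/\sinh\tau)^{k-2d}$. Then $u(z,\cdot)=g_1+g_2$, where
\begin{align*}
g_1&=r^{-d}\int_{\rho<\tau}\big(\cR_\rho f_\zeta-\gamma(\rho)\cR_\tau f_\zeta\big)\,d\mu,\\
g_2&=h(z,\cdot)+r^{-d}\int_{\rho\ge\tau}\cR_\rho f_\zeta\,d\mu+r^{-d}\int_{\rho<\tau}\gamma(\rho)\cR_\tau f_\zeta\,d\mu.
\end{align*}
By Proposition \ref{P2}(2), \eqref{M1} and \eqref{far}, both are nonnegative and
\begin{equation}\label{g12}
[g_1]_d\le L_1,\qquad[g_2]_d\le L/4.
\end{equation}

\emph{Step 2. Nearby orbits carry comparable functions.} Put $F=\cR_0f_{z_0}$. We claim that, pointwise on $\Sp^k$,
\begin{equation}\label{comp}
\cR_\delta f_\zeta\asymp F\qquad\text{for }\zeta\in\cB(z_0,2\tau)\text{ and }0\le\delta\le\tau.
\end{equation}
We first show that $\cR_\delta f_\zeta\asymp\cR_0f_\zeta$ when $\zeta\in\cB(z_0,3\tau)$ and $\delta\le5\tau$. Where $|\eta-\omega|\ge\ell$, the two kernels are comparable. Where $|\eta-\omega|<\ell$, we have $f_\zeta(\eta)\asymp f_\zeta(\omega)$ because $L_1\ell\le2$, and both kernels have integral $\asymp\ell^{k-2d}$ because $k>2d$.

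Next let $z\in\cB(z_0,2\tau)$, and compare \eqref{local} at $z$ and at $z_0$. The contributions of $\zeta\in\cB(z_0,3\tau)$ are comparable by the previous paragraph. For the other $\zeta$, the distances to $z$ and $z_0$ are at least $\tau$ and differ by at most $2\tau$. The kernels are then comparable, since
$$
0\le\partial_\rho\log(\cosh\rho-\omega\cdot\eta)\le\coth(\rho/2)\le1+2/\tau.
$$
The factors $r^{-d}$ are comparable because $\tau\le A$. The terms $h$ are comparable by \eqref{H}, because $D\ge\ell$ on this ball. Hence $u(z,\cdot)\asymp u(z_0,\cdot)$, so $f_z\asymp f_{z_0}$, and \eqref{comp} follows.

\emph{Step 3. Near a maximum of $M$, the measure $\mu$ concentrates.} Call a point $z$ with $\rho(z,z_0)\le\ell$ \emph{heavy} if
$$
\mu(\cB(z,\ell/4))>\tfrac12\mu(\cB(z,\tau)).
$$
We have $\gamma(\rho)\ge c$ for $\rho\ge\ell/4$. If $z$ is not heavy, \eqref{comp} therefore gives $g_2\ge cg_1$. By \eqref{g12} and Lemma \ref{L1}(4), there is $c_1\in(0,1)$ such that
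\begin{equation}\label{light}
M(z)\le(1-c_1)L_1\qquad\text{if }z\text{ is not heavy}.
\end{equation}
Apply the same splitting to a single orbit. After decreasing $c_1$, we get
\begin{equation}\label{single}
[\cR_\rho f_\zeta]_d\le(1-c_1)L_1\qquad\text{if }\rho(z,z_0)\le\ell\text{ and }\ell/2\le\rho=\rho(z,\zeta)<\tau.
\end{equation}
Now fix $\beta$ so small that $(1-c_1)e^{9A\beta}<e^{-\beta}$. Then $(1-c_1)L_1<M(z_0)$, so $z_0$ is heavy.

Suppose that $\ell/2\le\rho(z,z_0)\le\ell$. The balls $\cB(z,\ell/4)$ and $\cB(z_0,\ell/4)$ are disjoint and lie in $\cB(z,\tau)\cap\cB(z_0,\tau)$. If $z$ were heavy, each would have strictly larger measure than the other. Thus all heavy points lie in $\cB(z_0,\ell/2)$.

\emph{Step 4. A strict maximum principle.} Let $L_2=\sup\{M(z):\rho(z,z_0)\le\ell\}$. Then $L_2>(1-c_1)L_1$ and $L_2\ge L/2$. Choose a convergent sequence $z_i\to\bar z$ in this closed ball with $M(z_i)\to L_2$. By \eqref{light} we may assume that every $z_i$ is heavy, so $M\le L_2$ on $\cB(z_i,\ell/2)$. At $z=z_i$ write $u(z,\cdot)=\tilde g_1+\tilde g_2$, where
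\begin{align*}
\tilde g_1&=r^{-d}\int_{\rho<\ell/2}\big(\cR_\rho f_\zeta-\gamma(\rho)\cR_\tau f_\zeta\big)\,d\mu+r^{-d}\int_{\ell/2\le\rho<\tau}\cR_\rho f_\zeta\,d\mu,\\
\tilde g_2&=h(z,\cdot)+r^{-d}\int_{\rho\ge\tau}\cR_\rho f_\zeta\,d\mu+r^{-d}\int_{\rho<\ell/2}\gamma(\rho)\cR_\tau f_\zeta\,d\mu.
\end{align*}
Proposition \ref{P2}(2) and \eqref{single} give $[\tilde g_1]_d\le L_2$. Step 1 gives $[\tilde g_2]_d\le L/4\le L_2/2$. By \eqref{comp},
$$
\tilde g_2\ge\frac{c\,m_i}{\mu(\Omega)}\,\tilde g_1,\qquad m_i:=\int_{\cB(z_i,\ell/2)}\gamma(\rho(z_i,\zeta))\,d\mu(\zeta).
$$
For large $i$ the ball $\cB(\bar z,\ell/2)$ contains $\cB(z_i,\ell/4)$, so it has positive measure. Since $\mu$ has no atoms, Fatou's lemma gives $\liminf m_i>0$. Lemma \ref{L1}(4) now yields $\limsup M(z_i)<L_2$, a contradiction. Hence $S\le1$.
\end{proof}

\begin{proof}[Proof of part $(1)$ of Theorems \ref{T1} and \ref{T2}]
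Since $1<p\le p_k$, we have $k>2d$. We may assume $u>0$. Then $u\in C^1(\R^n\setminus\Sigma)$, so $M$ is bounded on every ball of $\mathbb H$. Proposition \ref{P3}, applied to \eqref{local} on $\cB(z,R)$, gives $M(z)\le1/\sinh(\beta R)$. Letting $R\to\infty$, we conclude that $u$ is constant on each orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
As in \cite{JX}, we first shrink the ball to obtain a positive remainder. Let $f=Ku^p$. For $0<t\le1/2$ put
$$
h_t=u-\cI_\sigma(f1_{B_t})-bC_{n,\sigma}|x|^{-2d}.
$$
Then $h_t\in\cL_\sigma$ and $(-\Delta)^\sigma h_t=0$ in $B_t$, so $h_t$ is smooth there.

If $b>0$, take $t=1/2$. Suppose that $b=0$. The mean of $|\cdot-y|^{-2d}$ over $B_\varepsilon$ is at most $C|y|^{-2d}$. By dominated convergence or Fatou's lemma, the mean of $u$ over $B_\varepsilon$ tends, as $\varepsilon\to0$, to
$$
h_{1/2}(0)+\cI_\sigma(f1_{B_{1/2}})(0)=\lim_{t\to0}h_t(0).
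$$
This limit lies in $(0,\infty]$ by hypothesis, so we can fix $t$ with $h_t(0)>0$.

In both cases, $H=h_t+bC_{n,\sigma}|x|^{-2d}$ is positive near the origin, with $|x||\nabla H|\le nH$ and $[H(s\,\cdot)]_d=O(s)$. Choose $r_0<t$ so small that the first two properties hold in $B_{r_0}\setminus\{0\}$, and $[H(s\,\cdot)]_d\le s/r_0$ for $s<r_0$.

For $r<r_0$, let $\Omega=\cB(r,\log(r_0/r))=(r^2/r_0,r_0)$. On $\Omega$ we have $s/r_0\le e^{-D(s)}$, so $H$ satisfies \eqref{H}. Thus \eqref{local} and \eqref{H} hold with $h$ equal to $H$ plus the potential of $f1_{B_t\cap\{|y|\notin\Omega\}}$. Proposition \ref{P3} gives
$$
[u(r\,\cdot)]_d\le\frac1{\sinh(\beta\log(r_0/r))}=O(r^\beta),
$$
and the theorem follows from \eqref{def}.
\end{proof}

\section{A Liouville-type theorem}\label{S5}

Since planes are not compact, we use a pointwise version of the estimates of Section \ref{S3}. For $g\ge0$ on $\R^k$, let $[g]_a(\xi)$ be the least $L$ such that $g(\xi)\le E_a(L|\xi-\eta|/2)g(\eta)$ for all $\eta\in\R^k$. In this section $\cR_\delta g=(\delta^2+|\cdot|^2)^{-d}*g$. We need five facts.

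\begin{itemize}
\item[(a)] For $0<p\le p_k$, we have $[g^p]_{d'}(\xi)\le(p/p_k)[g]_d(\xi)$, by the concavity of $\arsinh$.
\item[(b)] If $\kappa\ge0$ vanishes outside $B_\tau$, then $[\kappa*g]_a(\xi)\le\sup_{B_\tau(\xi)}[g]_a$, by translation invariance.
\item[(c)] If $v\ge\tau$ is $1$-Lipschitz, then $[v^{-2a}*g]_a\le2/\tau$ everywhere. Indeed, $w=v^2$ satisfies \eqref{defw} with $L=2/\tau$.
\item[(d)] If $L>0$ and $[g]_{d'}\le L$ on $B_{2/L}(\xi)$, then $[\cR_0g]_d(\xi)\le L$. To see this, given $\bar\xi\ne\xi$, choose $P$ beyond $\xi$ on the ray from $\bar\xi$ through $\xi$, with $|P-\xi||P-\bar\xi|=L^{-2}$. The computation in Lemma \ref{L2} applies unchanged with $Q=B_{1/L}(P)\subset B_{2/L}(\xi)$.
\item[(e)] For $\delta>0$, we have $\cR_\delta g=c\,\delta^{k-2d}\cR_0(\kappa_\delta*g)$ with $\kappa_\delta=(\delta^2+|\cdot|^2)^{-d'}$. This follows by stereographic projection and scaling from the constancy of $\int_{\Sp^k}|\omega-\eta|^{-2d}d\eta$.
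\end{itemize}

\begin{proof}[Proof of Theorem \ref{T5}$(1)$]
Write $x=(\xi,z)\in\R^k\times\R^{n-k}$, and suppose that $u\not\equiv0$. With $f_\zeta=u(\cdot,\zeta)^p$, Proposition \ref{P1} gives
\begin{equation}\label{flat}
u(\cdot,z)=a+C_{n,\sigma}\int_{\R^{n-k}}\cR_{|z-\zeta|}f_\zeta\,K(\zeta)\,d\zeta.
\end{equation}
Hence $u\in C^1(\R^n)$ and $u\ge c(1+|x|)^{-2d}$. Since $E_d(s)\ge(2s)^{2d}$, the function $M(x)=[u(\cdot,z)]_d(\xi)$ is locally bounded.

Fix $x$ and $\tau>0$. Let $\theta=p/p_k$ and $L=\max\{2/\tau,\ \theta\sup_{B_{3\tau}(x)}M\}$. Consider $\zeta\ne z$ and put $\delta=|z-\zeta|$. If $\delta\ge\tau$, then $[\cR_\delta f_\zeta]_d(\xi)\le L$ by (c). If $\delta<\tau$, write $\kappa_\delta$ as the sum of $\max\{\delta^2+|\cdot|^2,\tau^2\}^{-d'}$ and a nonnegative function vanishing outside $B_\tau$. By (a), (b) and (c), we have $[\kappa_\delta*f_\zeta]_{d'}\le L$ on $B_\tau(\xi)$. Since $2/L\le\tau$, facts (d) and (e) again give $[\cR_\delta f_\zeta]_d(\xi)\le L$.

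Thus $M(x)\le L$, and Lemma \ref{L4} shows that $M\equiv0$. So $u$ is independent of $\xi$. As $2d<k$, the right side of \eqref{flat} is then infinite, a contradiction.
\end{proof}

\section{Existence of solutions}\label{S6}

This section shows that the exponents are optimal. We return to the operators $\cR_\delta$ on $\Sp^k$, and now allow any $1\le k\le n-1$.

\begin{lemma}\label{L6}
For $\delta>0$, let $\lambda_j(\delta)$ be the eigenvalue of $\cR_\delta$ on spherical harmonics of degree $j$. Then $\lambda_0>\lambda_1>\lambda_2>\dots>0$, and
$$
\lim_{\delta\to0}\frac{\lambda_1(\delta)}{\lambda_0(\delta)}=\frac1{\max\{1,p_k\}}.
$$
\end{lemma}

\begin{proof}
Write $(\cosh\delta-t)^{-d}=\Gamma(d)^{-1}\int_0^\infty s^{d-1}e^{-s\cosh\delta}e^{st}ds$. With $m=(k-1)/2$, the Funk--Hecke formula gives
$$
\lambda_j(\delta)=c_{k,d}\int_0^\infty s^{d-1-m}e^{-s\cosh\delta}I_{j+m}(s)\,ds.
$$
The modified Bessel function is positive and strictly decreasing in its nonnegative order \cite[\S10.37]{DLMF}. This proves the first claim.

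The ratio $\lambda_1/\lambda_0$ is the mean of $t$ for the probability density proportional to $(\cosh\delta-t)^{-d}(1-t^2)^{k/2-1}$ on $(-1,1)$. If $k\le2d$, this density concentrates at $t=1$ as $\delta\to0$. If $k>2d$, the limiting law of $(1-t)/2$ is the beta law with parameters $k/2-d$ and $k/2$. The mean of $t$ is then $d/(k-d)$.
\end{proof}

\begin{proof}[Proof of part $(2)$ of Theorems \ref{T1} and \ref{T2}]
Write $\cI=\cI_\sigma$. By Lemma \ref{L6}, there is $\varepsilon>0$ such that $p\lambda_1(\delta)\ge(1+\varepsilon)\lambda_0(\delta)$ for $0<\delta\le2\varepsilon$. Fix $z_0\in\mathbb H$, and let $\cN=\cB(z_0,\varepsilon)\times\Sp^k\subset\R^n\setminus\Sigma$. By \eqref{dist}, every bounded invariant $F\ge0$ supported in $\overline\cN$ satisfies
\begin{equation}\label{unst}
p\int F\omega_1\,\cI(F\omega_1)\,dx\ge(1+\varepsilon)\int F\omega_1^2\,\cI F\,dx.
\end{equation}
Fix a smooth invariant $f\ge0$ that is positive exactly on $\cN$.

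\emph{Step 1. The bifurcation problem.} We let the weight vary with the solution, which removes the invariant part of the linearized equation. Let $\cM$ denote averaging over orbits. Let $X$ be the Banach space of $\psi\in C(\overline\cN)$ that depend only on $(z,\omega_1)$ and satisfy $\cM\psi=0$. Define a smooth map $\mathcal F:(0,\infty)\times X\to X$ by
$$
\mathcal F(a,\psi)=\psi-(1-\cM)\log\Big(a+\cI\Big(\frac{fe^{p\psi}}{\cM e^{p\psi}}\Big)\Big).
$$
Then $\mathcal F(a,0)=0$ and $D_\psi\mathcal F(a,0)=1-T_a$, where $T_a\psi=p\,\cI(f\psi)/(a+\cI f)$.

The operator $T_a$ is compact on $X$. It is also compact and self-adjoint on the completion of $X$ for the inner product $\langle\psi,\chi\rangle_a=\int f(a+\cI f)\psi\chi$. Eigenfunctions with nonzero eigenvalue lie in $X$, by repeated use of the Hardy--Littlewood--Sobolev inequality. The largest eigenvalue is
$$
\Lambda(a)=\sup_{\psi\ne0}\frac{p\int f\psi\,\cI(f\psi)}{\int f(a+\cI f)\psi^2}.
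$$
This is continuous on $[0,\infty)$ and tends to $0$ as $a\to\infty$. By \eqref{unst}, $\Lambda(0)>1$. So $\Lambda(a_*)=1$ for some $a_*>0$.

This eigenvalue is simple. Expand $\psi=\sum_{j\ge1}\psi_j(z)Y_j(\omega)$ in normalized zonal harmonics. Both quadratic forms split over $j$. In degree $j$, the numerator has kernel $\lambda_j(\rho(z,\zeta))$ times a positive factor independent of $j$. If $j\ge2$ and $\psi_j\ne0$, Lemma \ref{L6} shows that $|\psi_j|Y_1$ has a strictly larger quotient than $\psi_jY_j$. Hence maximizers have degree one. Since $\lambda_1>0$, the coefficient of each maximizer has a strict sign, so two maximizers cannot be orthogonal.

\emph{Step 2. The solution.} Let $\psi_*$ span the kernel of $1-T_{a_*}$. By the Fredholm alternative, the range is $\{\chi\in X:\langle\chi,\psi_*\rangle_{a_*}=0\}$. Moreover,
$$
\big\langle\partial_aD_\psi\mathcal F(a_*,0)\psi_*,\psi_*\big\rangle_{a_*}=\int f\psi_*^2>0.
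$$
So the kernel has dimension one, the range has codimension one, and the transversality condition holds. The Crandall--Rabinowitz theorem \cite{CR} gives $a>0$ and $\psi\ne0$ with $\mathcal F(a,\psi)=0$. Define on $\R^n$
$$
u=a+\cI\Big(\frac{fe^{p\psi}}{\cM e^{p\psi}}\Big),\qquad K=\frac f{\cM(u^p)}.
$$
On $\overline\cN$ we have $\psi=\log u-\cM\log u$. Therefore $u$ is not invariant, and $u=a+\cI(Ku^p)$. The function $u$ is bounded and positive. If $u$ is locally $C^s$, then so is $Ku^p$, and a bootstrap in H\"older spaces shows that $u$ and $K$ are smooth.

\emph{Step 3. Finite energy.} Let $p<\frac{n+2\sigma}{n-2\sigma}$ and take $K=f$. By compactness of the embedding, $\int K|u|^{p+1}$ attains its maximum on the unit sphere of $\dot H^\sigma$. Writing $u=\cI_{\sigma/2}g$ and replacing $g$ by $|g|$, we may take the maximizer positive. A multiple $u$ of it solves $u=\cI(Ku^p)$, and is smooth and bounded by the usual subcritical bootstrap. The second variation gives
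$$
p\int Ku^{p-1}\varphi^2\le\|\varphi\|_{\dot H^\sigma}^2\qquad\text{whenever }\int Ku^p\varphi=0.
$$
Suppose that $u$ is invariant. Take $F=Ku^p$ and $\varphi=\cI(F\omega_1)\ne0$. Then $\int F\varphi=0$. The Cauchy--Schwarz inequality and \eqref{unst} give
$$
\|\varphi\|_{\dot H^\sigma}^2=\int F\omega_1\varphi\le\Big(\int Ku^{p-1}\varphi^2\Big)^{1/2}\Big(\int F\omega_1^2u\Big)^{1/2}\le\frac{\|\varphi\|_{\dot H^\sigma}^2}{\sqrt{1+\varepsilon}},
$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}$(2)$]
Let $q=p+1\in(k/d,n/d)$. The trace and Sobolev inequalities embed $\dot H^\sigma$ in $L^{k/d}(K\,dx)\cap L^{n/d}(K\,dx)$, and hence in $L^q(K\,dx)$. Let $(u_i)$ be a maximizing sequence for $\int K|u|^q$ on the unit sphere of $\dot H^\sigma$. Use a fixed smooth frequency cutoff to write $u_i=v_i+w_i$, where $\hat v_i$ is supported in $B_2$ and $\hat w_i$ vanishes in $B_1$. Then $(w_i)$ is bounded in $H^\sigma$.

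Suppose that every sequence of translates of $u_i$ along $\R^k$ tends weakly to zero. Then $v_i\to0$ uniformly on $\operatorname{supp}K$, and the trace inequality gives $\int K|v_i|^q\to0$. Summing over unit cubes $Q$ that meet $\operatorname{supp}K$ and using Rellich's theorem, we also get
$$
\int K|w_i|^q\le C\|w_i\|_{H^\sigma}^2\sup_Q\|w_i\|_{L^q(Q)}^{q-2}\to0.
$$
This is impossible for a maximizing sequence.

So, after translations, a subsequence converges weakly and a.e.\ to a nonzero limit. Since $q>2$, the Brezis--Lieb lemma \cite{BrL} shows that the limit is a maximizer. As in Step 3 above, we obtain a smooth positive solution of $u=\cI_\sigma(Ku^p)$. It lies in $L^{n/d}(\R^n)$ and is therefore admissible.
\end{proof}

\end{document}
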